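\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\smallskip{\it #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Rc}{R_{\rm cr}}

\begin{document}
\title{The speed of channel input adaptation\\ via natural type selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tridenski and Zamir proposed a fixed-rate iterative minimization of the correct-decoding exponent, and a one-bit feedback scheme which imitates it in the limit of large block length. We determine the speed of both. For every discrete memoryless channel, the error after $\ell$ iterations decays at least geometrically at rates below capacity, as $O(\ell^{-4/3})$ at capacity, and as $O(\ell^{-2})$ above it. Neither power can be improved. We then analyze the random scheme itself, with block length $n$, over a channel which changes in the course of $K$ blocks. The scheme follows every Lipschitz channel path of sufficient capacity if and only if $K\ge n^{3/4-o(1)}$ and $K=o(n)$. A small mutation term extends this range to all polynomially large $K$. For an individual smooth path which meets the selection threshold without grazing it, we find the exact exponent which replaces $3/4$.
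\end{abstract}

\section{Introduction}

Consider block transmission at a constant rate $R$ over a discrete memoryless channel (DMC) $P(y|x)$ which drifts with time. The code is drawn i.i.d. from a distribution $Q$, and we wish to keep $I(Q,P)$ at or above $R+\Delta$. In the scheme of Tridenski and Zamir \cite{TZ} the receiver returns one bit per block, which tells whether the decoded word has won by more than $\Delta$. If it has, its type becomes the new $Q$. This is a channel counterpart of natural type selection in lossy source coding \cite{ZR}.

For a fixed channel and an infinite block length, the updates follow an iterative minimization of the correct-decoding exponent \cite{DK} at a fixed rate. The main convergence theorem \cite[Theorem~6]{TZ} says that the exponent tends to its minimum over some subset of the input alphabet. Tridenski, Somekh-Baruch and Zamir \cite[Theorem~1]{TSZ}, adapting the method of \cite{CT}, proved that this subset is the whole initial support. Their theorem has no rate, although their key inequality sums to an error of $o(1/\ell)$ after $\ell$ iterations. Related algorithms with a fixed slope are studied in \cite{Ari}, \cite{JO}.

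Our first result, Theorem~\ref{thmRate}, gives the sharp order of convergence, with no assumption on the channel. Below capacity the error contracts by an asymptotic factor $\kappa^2$, where $\kappa<1$ is the ratio of the conditional to the unconditional variance of the information density. At capacity the error is $O(\ell^{-4/3})$. Above capacity it is $O(\ell^{-2})$, and beyond a critical rate it vanishes after finitely many steps. The slow cases come from unused letters which meet the Kuhn--Tucker conditions with equality. This effect is known for the Arimoto--Blahut capacity algorithm \cite{Nak}, \cite{Nak2} and for other entropic methods \cite{Azi}, under regularity assumptions. We avoid such assumptions by using Hoffman's bound \cite{Hof}, in the manner of the error-bound method of \cite{LT}.

Convergence of the iteration does not imply that the random scheme works. The analysis in \cite{TZ} neglects the fluctuations of the types, holds the channel fixed while $Q$ adapts, and assumes that decoding errors remain rarer than updates. Its conclusion asks how slow the channel and how long the block must be for the scheme to follow the channel. Our second result, Theorem~\ref{thmTrack}, answers this question without these three simplifications. If the channel runs through a Lipschitz path in $K$ blocks of length $n$, then the scheme succeeds on all paths of capacity above $R+\Delta$ exactly when
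\begin{equation}\label{eqWindow}
\liminf_{n\to\infty}\frac{\log K}{\log n}\;\ge\;\frac34
\qquad\text{and}\qquad \frac Kn\;\to\;0 .
\end{equation}

The two conditions have the following informal explanation. Let $z$ be the deficit $R+\Delta-I(Q,P)$, measured in standard deviations of the decoding score. From one update to the next, a positive $z$ behaves as an autoregression with coefficient $\kappa$ and stationary variance $\kappa/(1+\kappa)$. An update from the depth $z$ takes about $e^{z^2/2}$ blocks. About $\sqrt n$ updates are needed to move $Q$ by a constant, and during the longest wait among them the channel must not move by more than $n^{-1/2}$. This suggests the threshold $K\approx n^{\alpha^*(\kappa)}$, where
\begin{equation}\label{eqAlpha}
\alpha^*(\kappa)\;\triangleq\;\frac12+\frac{\kappa}{2(1+\kappa)} ,
\end{equation}
which approaches $3/4$ as $\kappa\to1$. On the other hand, while $I(Q,P)$ is well above $R+\Delta$ every block is selected. Then $Q$ is a neutral Wright--Fisher chain \cite{Ewe}, which can lose a letter for good within $O(n)$ blocks.

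Section~\ref{secExp} recalls the correct-decoding exponent, and Section~\ref{secIter} treats its iterative minimization. Section~\ref{secAdapt} analyzes the adaptation scheme at a finite block length. Section~\ref{secTrack} proves (\ref{eqWindow}), relaxes its second condition by mutation, and establishes (\ref{eqAlpha}) for individual paths. Section~\ref{secConc} concludes. Several proofs are deferred to the Appendix.

\section{Correct-decoding exponent}\label{secExp}

\subsection{Information density}

The alphabets $\cX,\cY$ are finite, logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $|a|^+=\max\{a,0\}$. The letter $c$ denotes positive constants which may change from line to line. We write $Q\circ P$ for the joint distribution, $QP$ for the output distribution, and $C=C(P)$ for the capacity. Joint distributions $U$ are supported where $P(y|x)>0$, and have marginals $U_X,U_Y$ and mutual information $I(U)$. For $(X,Y)\sim Q\circ P$ define
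\begin{gather*}
i(x,y)=\log\frac{P(y|x)}{QP(y)},\qquad D_x=\sum_yP(y|x)\,i(x,y),\\
I=\E\, i(X,Y),\qquad \sigma^2=\Var i(X,Y),\qquad \kappa=1-\frac{\Var D_X}{\sigma^2}.
\end{gather*}
All of these are functions of $(Q,P)$. Direct substitution gives
\begin{align}
\textstyle\sum_xQ'(x)D_x&=I(Q',P)+D(Q'P\,\|\,QP),\label{eqTan}\\
D(U\,\|\,Q\times U_Y)&=\textstyle\sum_{x,y}U(x,y)\,i(x,y)+D(U\,\|\,Q\circ P)-D(U_Y\|\,QP).\label{eqScore}
\end{align}
By (\ref{eqTan}), a positive $Q$ with constant $D_x$ achieves capacity. Hence
\begin{equation}\label{eqKappa}
Q>0,\;\; I(Q,P)<C\quad\Longrightarrow\quad \sigma^2\ge \Var D_X>0,\;\; 0\le\kappa<1 .
\end{equation}

\subsection{Implicit and explicit expressions}

The correct-decoding exponent for a given $Q$, denoted $E_c^{ML}$ in \cite{TZ}, and its minimum over $Q$ are
\begin{align}
E_c(R,Q)&=\min_U\big\{D(U\|Q\circ P)+|R-D(U\|Q\times U_Y)|^+\big\},\label{eqEc}\\
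E_c(R)&=\min_U\big\{D(U\|U_X\circ P)+|R-I(U)|^+\big\}.\label{eqDK}
\end{align}
Let $\Lambda_s(U,Q)=D(U\|Q\circ P)+s[R-D(U\|Q\times U_Y)]$. For $0\le s<1$ put
\begin{gather}
q(y)=\sum_xQ(x)P^{\frac1{1-s}}(y|x),\qquad G(s,Q)=sR-\log\sum_yq^{1-s}(y),\nonumber\\
U_{s,Q}(x,y)=\frac{Q(x)P^{\frac1{1-s}}(y|x)\,q^{-s}(y)}{\sum_{y'}q^{1-s}(y')},\label{eqU}
\end{gather}
and let $T_{s,Q}$ be the output marginal of $U_{s,Q}$. Extend $G$ to $s=1$ by continuity.

We use the following facts from \cite[Lemma~5 and Theorem~5]{TZ} and their proofs, where $\rho=-s$. The function $G$ is concave in $s$, with
\[
\partial_sG(s,Q)=R-D(U_{s,Q}\|Q\times T_{s,Q}),\qquad E_c(R,Q)=\max_{0\le s\le1}G(s,Q).
\]
If $s<1$ attains this maximum, then $U_{s,Q}$ is the unique minimizer in (\ref{eqEc}). For $s<1$ and $U_X\ll Q$,
\begin{align}
\Lambda_s(U,Q)&=G(s,Q)+(1-s)D(U\|U_{s,Q})+sD(U_Y\|T_{s,Q})\nonumber\\
&=\Lambda_s(U,U_X)+(1-s)D(U_X\|Q).\label{eqTwo}
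\end{align}
Note that $E_c(R,\cdot)$ is lower semicontinuous, as a supremum over $s<1$ of continuous functions. It vanishes exactly when $I(Q,P)\ge R$.

\section{Iterative minimization at a fixed rate}\label{secIter}

The iteration of \cite{TZ} takes for $Q_{\ell+1}$ the input marginal of the minimizer $U_\ell$ of (\ref{eqEc}) with $Q=Q_\ell$. After deleting unused letters we may assume that $Q_0>0$ and $Q_0P>0$. Put $e(Q)=E_c(R,Q)-E_c(R)$. The errors $e_\ell=e(Q_\ell)$ do not increase \cite[Lemma~11]{TZ}. We {\em stop} the iteration as soon as $e_\ell=0$.

Let $M(y)=\max_xP(y|x)$. For $Q>0$, neither $G(0,Q)=0$ nor $G(1,Q)=R-\log\sum_yM(y)$ exceeds $E_c(R)$. Therefore, until the iteration stops, $U_\ell=U_{s_\ell,Q_\ell}$ with $0<s_\ell<1$, and $Q_{\ell+1}>0$.

\subsection{One iteration}

Let $\cO$ be the set of input marginals of the minimizers in (\ref{eqDK}), so that $e=0$ on $\cO$. Write
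\[
\delta_\ell(Q^*)=D(Q^*\|Q_\ell)-D(Q^*\|Q_{\ell+1}).
\]
The first lemma is the inequality from the proof of \cite[Theorem~8]{TZ}, read with a varying slope. Its consequence $e_\ell\to0$ is the result of \cite{TSZ}.

\begin{lemma}[One iteration]\label{lemOne}
If $e_\ell>0$, then for every $U$
\begin{equation}\label{eqOne}
(1-s_\ell)\,\delta_\ell(U_X)\;\ge\;E_c(R,Q_\ell)-\Lambda_{s_\ell}(U,U_X).
\end{equation}
In particular $\delta_\ell(Q^*)\ge e_\ell$ for all $Q^*\in\cO$, and both sequences are summable.
\end{lemma}
\begin{pf}
Use $D(U\|U_\ell)\ge D(U_X\|Q_{\ell+1})$ in (\ref{eqTwo}). A minimizer of (\ref{eqDK}) has $\Lambda_s(U,U_X)\le E_c(R)$ for all $s\in[0,1]$. The sum of the $\delta_\ell(Q^*)$ telescopes.
\end{pf}

To describe high rates, let $A_y=\{x:P(y|x)=M(y)\}$, let $\tilde T$ be the distribution proportional to $M$, and define
\[
R^-(Q)=-\sum_y\tilde T(y)\log Q(A_y),\qquad \Rc=\min_QR^-(Q).
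\]
We have
\begin{equation}\label{eqL1}
\Lambda_1(U,Q)=R-\log\sum_yM(y)+D(U_Y\|\tilde T)+\sum_{x,y}U(x,y)\log\frac{M(y)}{P(y|x)} .
\end{equation}
For a minimizer $Q^*$ of $R^-$ put $U^*(x,y)=\tilde T(y)Q^*(x)\mathbf 1\{x\in A_y\}/Q^*(A_y)$. The Kuhn--Tucker conditions give $U^*_X=Q^*$, and so $I(U^*)=\Rc$. Consequently
\begin{equation}\label{eqHigh}
\Lambda_s(U^*,Q^*)=R-\log\sum_yM(y)-(1-s)(R-\Rc).
\end{equation}
For $R\ge\Rc$ it follows that $E_c(R)=R-\log\sum_yM(y)$ and $Q^*\in\cO$. In particular $\Rc\ge C$.

\subsection{Distance to the minimizing solutions}

Hoffman's bound \cite{Hof} states that if a finite system of linear equations and inequalities is solvable, then the distance from any point to the solution set is at most a constant times the largest violation at that point. For a nonempty polytope $\cP$ of distributions, let $d(Q)$ be the distance from $Q$ to $\cP$, and let $\Phi(Q)=\min_{Q^*\in\cP}D(Q^*\|Q)$.

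\begin{lemma}[Divergence from a polytope]\label{lemPoly}
$\Phi(Q)=O(d(Q))$ as $d(Q)\to0$, uniformly in $Q>0$.
\end{lemma}
\begin{pf}
Let $d=d(Q)>0$ and $Z=\{x:Q(x)\le d\}$. Some point of $\cP$ is at most $2d$ on $Z$. There are finitely many sets $Z$, so by compactness, for small $d$, some point of $\cP$ vanishes on $Z$. Hoffman's bound gives such a point $Q^*$ with $\|Q^*-Q\|=O(d)$. Then
\[
D(Q^*\|Q)\le\sum_x\frac{(Q^*(x)-Q(x))^2}{Q(x)}\le\sum_{x\in Z}Q(x)+\frac{O(d^2)}{d}=O(d).
\]
\end{pf}

\begin{lemma}[Progress]\label{lemProg}
Let $C\le R\le\Rc$, and suppose the iteration does not stop. Put $\gamma=4$ if $R=C$, and $\gamma=2$ otherwise. There is a nonempty polytope $\cP\subseteq\cO$ such that $d_\ell=d(Q_\ell)\to0$, and $\delta_\ell(Q^*)\ge c\,d_\ell^{\,\gamma}$ for all large $\ell$ and all $Q^*\in\cP$.
\end{lemma}
\begin{pf}
In the first two cases we show $e_\ell\ge c\,d_\ell^{\,\gamma}$, which suffices by Lemma~\ref{lemOne}.

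{\em Case $R=C$.} Let $T^*>0$ be the capacity-achieving output distribution. Then
\[
g(Q)\triangleq C-I(Q,P)=D(QP\|T^*)+\sum_xQ(x)\big[C-D(P(\cdot|x)\|T^*)\big],
\]
where the brackets are non-negative. So $\cP=\{g=0\}=\cO$ is a polytope, and the bounds of Pinsker and Hoffman give $g\ge c\,d^2$. Since $e_\ell\to0$, lower semicontinuity gives $d_\ell\to0$. Near $\cP$ the distribution $QP$ is bounded away from zero, so $\partial_s^2G$ is bounded for $s\le1/2$. As $G(0,Q)=0$ and $\partial_sG(0,Q)=g$, we get $e\ge cg^2\ge c\,d^4$.

{\em Case $C<R<\Rc$.} The function
\[
\Lambda_s(U,U_X)=sR-\textstyle\sum U\log P-(1-s)H_U(Y|X)-sH_U(Y)
\]
is convex in $U$ and affine in $s\in[0,1]$. It has a saddle point $(s^*,U)$ with the value $E_c(R)>0$, so $s^*\ne0$. If $s^*=1$, then $I(U)\le R$, while by (\ref{eqL1}) $U_Y=\tilde T$ and $U(A_y|y)=1$. This gives $I(U)\ge R^-(U_X)\ge\Rc$, a contradiction. Hence $0<s^*<1$, and $\min_QG(s^*,Q)=E_c(R)$ by (\ref{eqTwo}).

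Let $q_Q$ be the vector $q$ for $s=s^*$. It is linear in $Q$. The function $\sum_yq^{1-s^*}(y)$ is strongly concave on $[0,1]^{\cY}$ and has infinite slope at zero. Therefore the minimizers of $G(s^*,\cdot)$ share one vector $q^*>0$, and
\[
G(s^*,Q)-E_c(R)\ge c\,\|q_Q-q^*\|^2 .
\]
In particular $q_{Q_\ell}\to q^*$. For $q_Q$ near $q^*$ and $s$ near $s^*$ the first two $s$-derivatives of $G$ are bounded, so that
\[
E_c(R,Q)-G(s^*,Q)\ge c\,[\partial_sG(s^*,Q)]^2 .
\]
By (\ref{eqU}),
\[
\partial_sG(s^*,Q)=R-\sum_{x,y}U_{s^*,Q}(x,y)\log\frac{P^{1/(1-s^*)}(y|x)}{q_Q(y)}=f(Q)+O(\|q_Q-q^*\|),
\]
where the affine function $f$ results from replacing $q_Q$ by $q^*$ everywhere. Thus $e(Q)\ge c\,(\|q_Q-q^*\|^2+f^2(Q))$. The polytope $\cP=\{q_Q=q^*,\,f=0\}$ contains the zeros of $e$, and Hoffman's bound gives $e_\ell\ge c\,d_\ell^{\,2}$.

Finally, let $Q\in\cP$ and $U=U_{s^*,Q}$. Since $\Lambda_{s^*}(U,U_X)\ge E_c(R)=G(s^*,Q)$, (\ref{eqTwo}) forces $U_X=Q$. Then $f(Q)=0$ says that $I(U)=R$. So $U$ attains (\ref{eqDK}), and $\cP\subseteq\cO$.

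{\em Case $C<R=\Rc$.} Let $\cP$ be the set of minimizers of $R^-$. This function is strongly convex in the vector $(Q(A_y))_y$. So $\cP$ is a polytope, and $R^-(Q)-\Rc\ge c\,d^2(Q)$ by Hoffman's bound.

Since $\partial_sG(s_\ell,Q_\ell)=0$, the value $\Lambda_s(U_\ell,Q_\ell)$ does not depend on $s$. Hence $e_\ell$ is the sum of the last two terms of (\ref{eqL1}) at $U=U_\ell$. Writing $T_\ell$ for the output marginal of $U_\ell$, we obtain $D(\tilde T\|T_\ell)=O(e_\ell)$ and $U_\ell(A_y|y)=1-O(e_\ell)$. For $x\in A_y$, (\ref{eqU}) gives $U_\ell(x,y)=T_\ell(y)U_\ell(A_y|y)Q_\ell(x)/Q_\ell(A_y)$. Therefore, for $Q^*\in\cP$,
\[
D(Q^*\|Q_{\ell+1})\le D(U^*\|U_\ell)=D(Q^*\|Q_\ell)+\Rc-R^-(Q_\ell)+O(e_\ell).
\]
By Lemma~\ref{lemOne}, $c\,d_\ell^{\,2}\le\delta_\ell(Q^*)+O(e_\ell)=O(\delta_\ell(Q^*))\to0$.
\end{pf}

\subsection{Speed of convergence}

\begin{thm}[Convergence of iterations]\label{thmRate}
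Let the DMC, $R>0$ and $Q_0>0$ be arbitrary. If $R>\Rc$, the iteration stops within $\log(1/\min_xQ_0(x))/(R-\Rc)$ steps. Whenever it does not stop, $Q_\ell$ converges to a minimizer $Q_\infty$ of $E_c(R,\cdot)$, and
\[
\begin{array}{ll}
e_{\ell+1}/e_\ell\to\kappa^2(Q_\infty,P)<1, \qquad& R<C,\\[2pt]
e_\ell=O(\ell^{-4/3}), & R=C,\\[2pt]
e_\ell=O(\ell^{-2}), & C<R\le\Rc .
\end{array}
\]
In neither of the last two bounds can $O$ be replaced by $o$.
\end{thm}
\begin{pf}
For $R>\Rc$, (\ref{eqOne}) and (\ref{eqHigh}) give $\delta_\ell(Q^*)\ge R-\Rc$, which proves the first claim.

Suppose the iteration does not stop. Any limit point $Q_\infty$ lies in $\cO$. This follows from Lemma~\ref{lemProg} if $R\ge C$, and from lower semicontinuity if $R<C$, when $\cO=\{I\ge R\}$. The sequence $D(Q_\infty\|Q_\ell)$ decreases by Lemma~\ref{lemOne}, so $Q_\ell\to Q_\infty$.

{\em Rates $R<C$.} Here $\cO$ contains a positive $Q^*$, and $D(Q^*\|Q_\ell)$ is bounded. Hence $Q_\infty>0$. Since $g_\ell=R-I(Q_\ell,P)>0$, we have $I(Q_\infty,P)=R$, and (\ref{eqKappa}) applies. Near $Q_\infty$, (\ref{eqU}) and (\ref{eqScore}) give
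\[
U_{s,Q}=(Q\circ P)\big(1+s(i-I)+O(s^2)\big),\qquad \partial_sG=R-I-s\sigma^2+O(s^2).
\]
Thus $s_\ell\sim g_\ell/\sigma^2$ and $e_\ell\sim g_\ell^2/(2\sigma^2)$. Also $Q_{\ell+1}(x)=Q_\ell(x)(1+s_\ell(D_x-I))+O(s_\ell^2)$. By (\ref{eqTan}),
\[
g_{\ell+1}=g_\ell-s_\ell\Var D_X+O(s_\ell^2)=(\kappa+o(1))g_\ell .
\]

{\em Rates $C\le R\le\Rc$.} Let $\Phi_\ell=\Phi(Q_\ell)$. Lemmas~\ref{lemOne}--\ref{lemProg}, applied to the $Q^*$ attaining $\Phi_\ell$, give for large $\ell$
\[
\Phi_\ell-\Phi_{\ell+1}\ge\max\{e_\ell,\;c\,\Phi_\ell^{\gamma}\}.
\]
The second bound implies $\Phi_{\ell+1}^{1-\gamma}\ge\Phi_\ell^{1-\gamma}+c$, so $\Phi_\ell=O(\ell^{-1/(\gamma-1)})$. The first implies $\ell e_{2\ell}\le\Phi_\ell$. Hence $e_\ell=O(\ell^{-\gamma/(\gamma-1)})$.

{\em Tightness.} Take the channel with the rows
\[
\tfrac16(2,2,1,1),\qquad\tfrac16(1,1,2,2),\qquad\tfrac16(2,1,2,1).
\]
It has $C<\Rc=\log2$. Let $C\le R<\log2$. For each $s$ the sum $\sum_yq(y)$ does not depend on $Q$, and $q$ is constant only at $Q^*=(\frac12,\frac12,0)$. So $\cP=\{Q^*\}$, the iteration never stops, and $e_\ell\ge c\,d_\ell^{\,\gamma}$ by the proof of Lemma~\ref{lemProg}. Since $\partial_sG(s,Q^*)\to R-\log2<0$ as $s\to1$, the slopes $s_\ell$ stay away from $1$.

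By (\ref{eqU}), the ratio $Q_{\ell+1}(3)/Q_\ell(3)$ is a smooth function of $(s_\ell,Q_\ell)$, which equals $1$ both at $s=0$ and at $Q=Q^*$. It is therefore $1+O(s_\ell d_\ell)$. If $R=C$, then $s_\ell=O(g(Q_\ell))=O(d_\ell^{\,2})$, because $\sigma^2(Q^*,P)>0$ and $g(Q)=D(QP\|T^*)$. In both cases the ratio is $1+O(d_\ell^{\,\gamma-1})$.

If $e_\ell=o(\ell^{-\gamma/(\gamma-1)})$, then $d_\ell^{\,\gamma-1}=o(1/\ell)$, and so $Q_\ell(3)=\ell^{-o(1)}$. This contradicts $Q_\ell(3)\le d_\ell$.
\end{pf}

\section{Channel input adaptation at a finite block length}\label{secAdapt}

\subsection{Adaptation scheme}

Fix $R,\Delta>0$ and put $\Gamma=R+\Delta$. An {\em instance} consists of finite alphabets, a Lipschitz path of channels $P^t$, $0\le t\le1$, with $C(P^t)>\Gamma$ for all $t$, and a distribution $Q_0>0$ with $I(Q_0,P^0)\ge\Gamma$. The channels may have zeros.

Let $K=K(n)\ge1$. Block $k=0,\dots,K$ carries an independent uniform message over $P_k=P^{k/K}$. It uses a fresh codebook of $\lceil e^{nR}\rceil$ words of length $n$, drawn i.i.d. from $Q_k$ with common randomness. As in \cite{TZ}, a word having the joint type $U$ with the received block gets the score $D(U\|Q_k\times U_Y)$. The word of the highest score is decoded. The feedback bit is $F=1$ if this score exceeds all the others by more than $\Delta$, and $F=0$ otherwise. With $\hat Q_k$ the type of the sent word,
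\[
Q_{k+1}(x)=\begin{cases}(1-\mu)\hat Q_k(x)+\mu/|\cX|,&F=1,\\ Q_k(x),&F=0.\end{cases}
\]
The receiver does the same with the decoded word. The scheme of \cite{TZ} is $\mu=0$. We allow a {\em mutation} parameter $0\le\mu\le n^{-3/4}$.

The scheme {\em succeeds} if all $K+1$ blocks are decoded correctly and
\begin{equation}\label{eqMargin}
I(Q_k,P_k)\ge\Gamma-\frac{\log n}{\sqrt n}
\end{equation}
for every $k$. It {\em tracks} an instance if the probability of success tends to $1$ as $n\to\infty$.

\subsection{One block}

From now on $n$ is large, $\epsilon_n=\log^2n/n$, and $\nu$ denotes any quantity of order $e^{-c\log^2n}$. Consider a block with parameters $(Q,P)$. Let $\hat U$ be the joint type of the sent and the received words, and $\bar\imath=\sum\hat U\,i$. Call the block {\em regular}, an event denoted $\cG$, if $D(\hat U\|Q\circ P)\le\epsilon_n$ and the two highest scores of the incorrect words lie in $[R-\epsilon_n,R+\epsilon_n]$.

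\begin{lemma}[Feedback bit]\label{lemBit}
Suppose the nonzero entries of $Q$ are at least $1/n$, and their number exceeds $e^R$. Then $\Pr\{\cG^c\}\le\nu$, uniformly in $(Q,P)$. In a regular block:
\begin{enumerate}
\item $\|\hat Q-Q\|=O(\log n/\sqrt n)$, and $F=1$ implies correct decoding;
\item $F=1$ if $\bar\imath>\Gamma+2\epsilon_n$, and $F=0$ if $\bar\imath<\Gamma-2\epsilon_n$;
\item the decoding is correct if $\bar\imath>R+2\epsilon_n$, and incorrect if $\bar\imath<R-2\epsilon_n$.
\end{enumerate}
\end{lemma}

So both ends hold the same $Q_k$ until the first irregular block. Over polynomially many blocks, irregular ones affect probabilities only by $o(1)$. In the supermartingale arguments below, non-negative functionals are set to zero after an irregular block. We write $\E[X;\cG]$ for $\E[X\mathbf 1_\cG]$.

We also need a standard moderate deviations estimate.

\begin{lemma}[Tilting]\label{lemTilt}
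Let $Z=n^{-1/2}\sum_{j=1}^nZ_j$, where the $Z_j$ are i.i.d. centered vectors of a fixed dimension, with covariance $\Sigma$ and $\E e^{c_1\|Z_j\|}\le c_2$. There is $c_3$ such that, uniformly in these laws and in $\|u\|\le\log^3n$,
\[
\E e^{u^{\top}Z}=(1+o(1))\,e^{u^{\top}\Sigma u/2},\qquad
\Pr\{\|Z-\Sigma u\|\le c_3\}\ge\tfrac14\,e^{-u^{\top}\Sigma u/2-c_3\|u\|}.
\]
\end{lemma}
Both lemmas are proved in the Appendix.

Fix $\beta>0$. Constants may now depend on $\beta$ and on the instance. If $\min_xQ(x)\ge\beta/2$, then $i\le\log(2/\beta)$ and $\E e^{-i}\le1$, so Lemma~\ref{lemTilt} applies to sums of $i$ uniformly. On this set $I$ and $\sigma^2$ are Lipschitz in $Q$, and they change by $O(\varepsilon\log^2\varepsilon)$ when $P$ changes by $\varepsilon\le1/2$. Indeed, for $j=1,2$ and $p\le2v/\beta$, the function $p\log^j(p/v)$ on $(0,1]^2$ has a bounded $v$-derivative and a $p$-derivative of order $1+\log^2p$.

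By (\ref{eqKappa}) and compactness there is $\sigma_0>0$ such that, on this set, $|I-\Gamma|\le\sigma_0$ implies $\sigma\ge\sigma_0$. With $\tilde\sigma=\max\{\sigma,\sigma_0\}$ define
\[
z=\frac{\sqrt n\,(\Gamma-I)}{\tilde\sigma},\qquad S=\frac{\sqrt n\,(\bar\imath-I)}{\tilde\sigma},\qquad
\xi=\frac{\sqrt n}{\tilde\sigma}\sum_x(\hat Q(x)-Q(x))D_x .
\]
Always $\Var S\le1$. For $|z|\le\log^2n$ we have $\Var S=1$ and $\Var\xi=\Cov(\xi,S)=1-\kappa$.

Let $\cA=\cG\cap\{F=1\}$ be the event that the block is {\em selected}. By Lemmas~\ref{lemBit} and~\ref{lemTilt}, for $0\le v\le\log^2n$,
\begin{gather}
\cG\cap\{S>z+o(1)\}\;\subseteq\;\cA\;\subseteq\;\{S\ge z-o(1)\},\label{eqSand}\\
\Pr\{\pm S\ge v\}\le2e^{-v^2/2},\label{eqUp}\\
\Pr\{\pm S>|z|+1\}\ge e^{-z^2/2-O(1+|z|)}\quad\text{if }|z|\le\log^2n.\label{eqLow}
\end{gather}
Primes will denote the values in the next block.

\subsection{Natural type selection}

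Selection moves $Q$ towards every distribution which is better than the threshold. The next lemma is a stochastic counterpart of Lemma~\ref{lemOne}.

\begin{lemma}[Drift]\label{lemDrift}
Let $\min_xQ(x)\ge\beta$, $z\le\log^2n$, and $I(Q^*,P)\ge\Gamma+\eta$ for a fixed $\eta>0$. Put
\[
L(Q)=-\sum_xQ^*(x)\log Q(x),\qquad\chi=\sqrt n\sum_x(\hat Q(x)-Q(x))\frac{Q^*(x)}{Q(x)} .
\]
There is a constant $c_4$ such that, with $\psi(z)=e^{-z^2/2-c_4(1+|z|)}$,
\[
\E[\chi;\cA]\ge\psi(z)-\nu,\qquad
\E[L(Q')-L(Q);\cG]\le-\frac{\psi(z)}{\sqrt n}+O\Big(\mu+\frac1n\Big).
\]
\end{lemma}
\begin{pf}
We have $\E\chi=0$, $\Var\chi\le1/\beta$ and $|\chi|=O(\sqrt n)$. If $z<-\log^2n$, then $\Pr\{\cA^c\}\le\nu$ and $\psi(z)\le\nu$, so the first claim holds. Let $|z|\le\log^2n$. By (\ref{eqTan}),
\[
\Cov(\chi,S)=\sum_xQ^*(x)(D_x-I)/\sigma\ge(I(Q^*,P)-I)/\sigma\ge c .
\]

Suppose $z\ge\bar z$, a large constant. Then $\chi\mathbf 1_\cA\ge\mathbf 1_\cA-|1-\chi|^+\mathbf 1\{S\ge z-1\}$. Take $u=z\Cov(\chi,S)/\Var\chi$, so that $1\le u=O(z)$. By Lemma~\ref{lemTilt},
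\[
\E\big[|1-\chi|^+;\,S\ge z-1\big]\le\E e^{u(1-\chi)+z(S-z+1)}\le e^{-z^2/2-cz^2+O(z)} .
\]
For large $\bar z$ this is at most half of the bound (\ref{eqLow}), and the claim follows from (\ref{eqSand}). For $z\le-\bar z$ write $\E[\chi;\cA]=\E[-\chi;\cA^c]$, and repeat the argument with $(-\chi,-S)$.

For $|z|\le\bar z$, take any sequence of parameters along which $n\to\infty$, while $z$ and the covariances converge. By Lemma~\ref{lemTilt}, $(\chi,S)$ tends in law to a Gaussian pair, and $\chi$ is uniformly integrable. By (\ref{eqSand}), $\E[\chi;\cA]$ tends to $\Cov(\chi,S)e^{-z^2/2}/\sqrt{2\pi}$. So it is bounded away from zero in this range, and the first claim is proved.

The second claim follows from $\E\|\hat Q-Q\|^2\le1/n$ and the expansion, valid on $\cA$,
\begin{equation}\label{eqExpand}
L(Q')-L(Q)=-\frac{\chi}{\sqrt n}+\mu\Big(1-\frac1{|\cX|}\sum_x\frac{Q^*(x)}{Q(x)}\Big)+O(\|\hat Q-Q\|^2+\mu^2).
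\end{equation}
\end{pf}

By compactness we can split $[0,1]$ into $J$ intervals, and choose $a>0$ and $Q^*_1,\dots,Q^*_J$, so that $\min_xQ^*_j(x)\ge a$ and $I(Q^*_j,P^t)\ge\Gamma+a$ on the $j$th interval. These choices do not depend on $\beta$. The corresponding functions $L_j$ satisfy
\begin{equation}\label{eqComp}
a\log\frac1{\min_xQ(x)}\;\le\;L_j(Q)\;\le\;\frac1aL_{j'}(Q)\qquad\text{for all }j,j'.
\end{equation}
Let $j(k)$ be the index of the interval containing $k/K$.

\subsection{Stalling}

When $z$ is large, updates are rare, and the channel may move away in the meantime. The next two lemmas show when this does not happen.

\begin{lemma}[Barrier]\label{lemBar}
Fix $\alpha>1/2$, $0<\bar\kappa<1$ and $1<\theta'<\theta<(1+\bar\kappa)/(2\bar\kappa)$. Let $n^\alpha\le K\le n^{O(1)}$, and define $h$ and $b>0$ by
\[
h(z)=e^{\theta(|z|^+)^2},\qquad h(b)=(K^2/n)^{\theta'} .
\]
Suppose $\min_xQ(x)\ge\beta$, $z\le b$, and either $\kappa\le\bar\kappa$ or $z<-\log^2n$. Then
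\[
\E[h(z')-h(z);\cG]\le O\big(e^{-z^2/2+|z|}\big).
\]
\end{lemma}
\begin{pf}
Note that $b=O(\sqrt{\log n})$. If $z<-\log^2n$, then $z'<0$ on $\cG$ and there is nothing to prove. Let $z\ge-\log^2n$.

On $\cG\setminus\cA$ only the channel moves, so $|z'-z|=O(\sqrt n\log^2n/K)$. The increase of $h$ is zero if $z\le-1$, and otherwise it is at most
\begin{equation}\label{eqRej}
h(z)\sqrt n\log^3n/K .
\end{equation}

On $\cA$, (\ref{eqTan}) gives $z'=z-\xi+o(1)\le\log^2n$. Put $\omega=(1-\kappa)S-\xi$. Then
\[
\Cov(\omega,S)=0,\qquad\Var\omega=-\Cov(\omega,\xi)=\kappa(1-\kappa).
\]
By (\ref{eqSand}), $z'\le\kappa z+\omega+1$ on $\cA$. Considering the term $j=\lfloor|z'|^+\rfloor$, we see that on $\cA$
\begin{equation}\label{eqSum}
h(z')\le e^{\theta}\sum_{0\le j\le\log^2n}e^{-\theta j^2+2\theta j(\kappa z+\omega+1)} .
\end{equation}
Let $\varrho=1-2\theta\kappa(1-\kappa)$. Our choice of $\theta$ gives $\varrho-\kappa^2=(1-\kappa)(1+\kappa-2\theta\kappa)\ge c$.

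For $z\ge0$, multiply (\ref{eqSum}) by $e^{z(S-z+1)}$, which is at least $1$ on $\cA$. By Lemma~\ref{lemTilt},
\begin{align*}
\E[h(z');\cA]&\le O(1)\,e^{-z^2/2+z}\sum_je^{-\theta\varrho j^2+2\theta j(\kappa z+1)}\\
&\le\exp\{-z^2/2+\theta(\kappa^2/\varrho)z^2+O(1+z)\}.
\end{align*}
Here $\kappa^2/\varrho\le1-c$. By (\ref{eqSand}) and (\ref{eqLow}), the bound is at most $\frac12h(z)\Pr\{\cA\}$ for $\bar z\le z\le b$, with $\bar z$ a large constant. In this range $\Pr\{\cA\}\ge(K/\sqrt n)^{-\theta'/\theta}n^{-o(1)}$. So the decrease on $\cA$ outweighs (\ref{eqRej}), and the expected increment is negative. For $0\le z\le\bar z$ both contributions are $O(1)$.

For $z<0$, only the event $\cA\cap\{z'>0\}$ adds to (\ref{eqRej}). On this event $\xi\le z+1$. Multiply (\ref{eqSum}) by $e^{z(\xi-z-1)}\ge1$ to get
\[
\E[h(z');\cA,\,z'>0]\le O(1)\,e^{-(1+\kappa)z^2/2+|z|}\sum_je^{-\theta\varrho j^2+2\theta j(1+\kappa^2z)}=O\big(e^{-z^2/2+|z|}\big).
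\]
\end{pf}

\begin{lemma}[No stalling]\label{lemNoStall}
Let $\cK$ be a compact set of pairs $(Q,t)$ with $Q>0$, containing $(Q_0,0)$. Let $1/2<\alpha\le3/4$ satisfy $\alpha>\alpha^*(\kappa(Q,P^t))$ at every point of $\cK$ with $I(Q,P^t)=\Gamma$. If $n^\alpha\le K\le n^{O(1)}$, then with probability tending to $1$, (\ref{eqMargin}) holds and the decoding is correct up to and including the first block with $(Q_k,k/K)\notin\cK$.
\end{lemma}
\begin{pf}
Let $\beta$ be the least entry of any $Q$ in $\cK$. Choose $0<\bar\kappa<1$ strictly above all the values of $\kappa$ in question, with $\alpha>\alpha^*(\bar\kappa)$. This inequality reads $(2\alpha-1)\frac{1+\bar\kappa}{2\bar\kappa}>\frac12$. So we can choose $\theta',\theta$ as in Lemma~\ref{lemBar}, with $(2\alpha-1)\theta'=\frac12+2\eta$ and $\eta>0$. By continuity, that lemma applies throughout $\cK$ while $z\le b$. Define
\[
W_k=L_{j(k)}(Q_k)+n^{-1/2-\eta}h(z_k),
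\]
and stop at the first $k$ with $z_k>b$, or $(Q_k,k/K)\notin\cK$, or $k=K$.

The term $n^{-1/2-\eta}O(e^{-z^2/2+|z|})$ is below $\psi(z)/\sqrt n$ when $|z|\le2\sqrt{\log n}$, and below $1/n$ otherwise. By Lemmas~\ref{lemDrift} and~\ref{lemBar}, $\E W_k$ grows by $O(n^{-3/4})$ per block, and by $O(1)$ at each change of $j(k)$. At the stopping time it is therefore $O(Kn^{-\alpha})$. But $z_k>b$ implies
\[
W_k\ge n^{-1/2-\eta}(K^2/n)^{\theta'}=(Kn^{-\alpha})^{2\theta'}n^{\eta}\ge Kn^{-\alpha}n^{\eta}.
\]
By Markov's inequality this has probability $O(n^{-\eta})$. Finally, $z_k\le b$ implies (\ref{eqMargin}). By Lemma~\ref{lemBit} and (\ref{eqUp}), it also bounds the error probability of the block by $\nu$.
\end{pf}

Below the exponent $\alpha^*$, the scheme does not adapt at all.

\begin{lemma}[Stalling]\label{lemStall}
Let $P^t$ be strictly positive and continuously differentiable on $[t_0,t_1]$. Let $Q^\circ>0$ satisfy $I(Q^\circ,P^{t_0})=\Gamma$, and $\partial_tI(Q^\circ,P^t)<0$ on $[t_0,t_1]$. Suppose $K\le n^\alpha$ with $\alpha<\alpha^*(\kappa(Q^\circ,P^{t_0}))$, and start the scheme at the block $k_0=\lceil t_0K\rceil$. There is $r>0$ such that, uniformly in $\|Q_{k_0}-Q^\circ\|\le r/2$,
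\[
\max_{k_0\le k\le t_1K}\|Q_k-Q_{k_0}\|\to0\quad\text{in probability.}
\]
\end{lemma}
The proof is in the Appendix.

\section{Tracking a changing channel}\label{secTrack}

\subsection{All paths}

\begin{thm}[Tracking range]\label{thmTrack}
Fix any $R,\Delta>0$ and any sequence $K(n)$. The scheme of \cite{TZ}, with $\mu=0$, tracks every instance if and only if (\ref{eqWindow}) holds. If (\ref{eqWindow}) fails, then for each $p<1$ there is an instance on which a decoding error occurs with probability at least $p$, for infinitely many $n$.
\end{thm}
\begin{pf}
{\em Sufficiency.} Fix a small $\beta$ and let $\cK=\{\min_xQ(x)\ge\beta\}\times[0,1]$. By (\ref{eqKappa}) and compactness, Lemma~\ref{lemNoStall} applies with some $\alpha<3/4$. It remains to bound the probability of leaving $\cK$.

Let $\tau$ be the first block which is outside $\cK$ or violates (\ref{eqMargin}), with $\tau=K$ if there is none. By Lemma~\ref{lemDrift} and (\ref{eqComp}),
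\[
\E L_{j(\tau)}(Q_\tau)\le a^{-J}\big(L_1(Q_0)+O(K/n)\big).
\]
Since $K/n\to0$, Markov's inequality and (\ref{eqComp}) give
\[
\limsup_{n\to\infty}\Pr\{\text{no success}\}\le\frac{a^{-J-1}L_1(Q_0)}{\log(1/\beta)} .
\]
Now let $\beta\to0$.

{\em Necessity.} Choose an integer $N$ and a number $\gamma_2$ with $\Gamma<\gamma_2<\log N$. Let $\cY=\{1,\dots,N\}$, and let $\cX$ consist of two copies of $\cY$. The first copy is sent over the $N$-ary symmetric channel of capacity $\gamma_1(t)$, and the second over that of capacity $\gamma_2$. In both, the correct output is the likeliest one. Then $C(P^t)>\Gamma$. Let $Q_0$ be uniform within each copy, with a small mass $u$ on the second. Under $Q_0$ the output is uniform, and $D_x$ equals $\gamma_1(t)$ or $\gamma_2$.

Suppose first that $K\le n^\alpha$ along a subsequence, with $\alpha<3/4$. Determine $\gamma_1(0)$ by $I(Q_0,P^0)=\Gamma$, and let $\gamma_1$ decrease linearly to $\gamma_1(1)=R/2$. As $u\to0$ we have $\Var D_X=O(u)$ at $t=0$, while $\sigma^2$ has a positive limit. So $\kappa(Q_0,P^0)\to1$. For small $u$ we get $\alpha<\alpha^*(\kappa(Q_0,P^0))$ and $I(Q_0,P^1)<R$. By Lemma~\ref{lemStall}, $Q_K\to Q_0$ in probability. By Lemma~\ref{lemBit}, the last block is in error with probability tending to $1$.

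Suppose next that $K\ge cn$ along a subsequence. Let $\gamma_1(t)=\gamma_2$ for $t\le1/2$, after which it decreases linearly to $R/2$. Let $Q^\circ$ be uniform on the first copy. Choose $r>0$ so that, in the ball $\|Q-Q^\circ\|\le2r$, all letters of the first copy are present, the second copy has mass at most $1/2$, and $I(Q,P^0)\ge\Gamma+r$. Let $\|Q_0-Q^\circ\|\le r$, and let $m=\lfloor\varepsilon n\rfloor\le K/2$ with a small $\varepsilon$.

Inside the ball $\Pr\{\cA^c\}\le\nu$, by Lemma~\ref{lemBit} and Hoeffding's inequality. So, for $m$ blocks or until the exit from the ball, we may replace the scheme by the chain $Q_{k+1}=\hat Q_k$. This chain is a martingale. By Doob's inequality it leaves the ball within $m$ blocks with probability at most $\varepsilon/r^2$.

Let $u_k$ be the mass of the second copy. Then $nu_{k+1}$ is binomial with parameters $(n,u_k)$. For $v\ge-1$ we have $\sqrt{1+v}\le1+\frac v2-\frac{v^2}8+\frac{v^3}{16}$. Taking $v=u_{k+1}/u_k-1$ we obtain, for $1/n\le u_k\le1/2$,
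\[
\E[\sqrt{u_{k+1}}\mid u_k]\le\sqrt{u_k}\Big(1-\frac{1-u_k}{8nu_k}+\frac{(1-u_k)(1-2u_k)}{16n^2u_k^2}\Big)\le\sqrt{u_k}-\frac1{32n}.
\]
Hence the expected time until exit or $u_k=0$ is at most $32n\sqrt u$. The second copy is therefore lost with probability at least $1-\varepsilon/r^2-32\sqrt u/\varepsilon-o(1)$. This exceeds $p$ if we choose first $\varepsilon$ and then $u$ small. A lost letter never returns. The last block is then sent over a channel of capacity $R/2$, and it is in error with probability tending to $1$ by the strong converse \cite{CK}.
\end{pf}

\subsection{Mutation}

The loss of letters can be prevented with no additional feedback or memory.

\begin{thm}[Tracking with mutation]\label{thmMut}
Let $\mu=n^{-3/4}$ and $K\le n^{O(1)}$. The scheme tracks every instance if and only if $\liminf_{n}\log K/\log n\ge3/4$.
\end{thm}
\begin{pf}
Lemmas~\ref{lemNoStall} and~\ref{lemStall} allow this $\mu$. So necessity is as above, and for sufficiency we need only bound the probability of leaving $\cK$. Stop the process at the same $\tau$.

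Let $L=L_j$ and $\lambda=\log^2n$. By Jensen's inequality, $\sum_xQ_j^*(x)/Q(x)\ge e^{L(Q)}$. Hence, if $L(Q)\ge\log(2|\cX|)$, then (\ref{eqExpand}) gives on $\cA$
\[
e^{\lambda(L(Q')-L(Q))}-1\le-\lambda\chi/\sqrt n-\lambda\mu+O(\lambda^2\epsilon_n)\le-\lambda\chi/\sqrt n .
\]
Together with Lemma~\ref{lemDrift}, this shows that for every value of $L(Q)$
\[
\E[e^{\lambda L(Q')};\cG]\le(1+\nu)e^{\lambda L(Q)}+2(2|\cX|)^\lambda .
\]
Suppose the $j$th interval starts with $L_j\le m_j$, where $m_j\ge\log(2|\cX|)$. Then $L_j$ reaches $m_j+1$ during the updates of that interval with probability $O(Ke^{-\lambda})\to0$. By (\ref{eqComp}) we may take $m_{j+1}=(m_j+1)/a$. These bounds do not depend on $\beta$. Choosing $a\log(1/\beta)>m_J+1$ completes the proof.
\end{pf}

\subsection{An individual path}

Let now $\mu=0$, and let $P^t$ be strictly positive and continuously differentiable. A {\em limit trajectory} is a Lipschitz path $\bar Q^t>0$ with $\bar Q^0=Q_0$, $I(\bar Q^t,P^t)\ge\Gamma$, and
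\begin{equation}\label{eqODE}
\frac{d}{dt}\bar Q^t(x)=\lambda(t)\,\bar Q^t(x)\big[D_x(\bar Q^t,P^t)-\Gamma\big]\quad\text{for almost all }t.
\end{equation}
Here $\lambda\ge0$ is bounded, and vanishes except at the {\em contact times}, when $I(\bar Q^t,P^t)=\Gamma$. Thus $\bar Q^t$ moves only when the boundary of the set $\{I\ge\Gamma\}$ pushes it. This is Moreau's sweeping process \cite{Mor} in the Fisher metric.

\begin{lemma}[Limit trajectory]\label{lemFluid}
A limit trajectory exists. Let $K\to\infty$ and $K=o(n)$. Let $\tau$ be the first block violating (\ref{eqMargin}), with $\tau=K$ if there is none. Then every limit trajectory satisfies $\max_{k\le\tau}\|Q_k-\bar Q^{k/K}\|\to0$ in probability.
\end{lemma}
The proof is in the Appendix. With Theorem~\ref{thmTrack}, the lemma also shows that the limit trajectory is unique. Put $\alpha(t)=\alpha^*(\kappa(\bar Q^t,P^t))$.

\begin{thm}[Threshold of a path]\label{thmPath}
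Let $K=\lfloor n^\alpha\rfloor$ with $1/2<\alpha<1$.
\begin{enumerate}
\item If $\alpha>\alpha(t)$ at all contact times, then the scheme tracks the instance, and $\max_k\|Q_k-\bar Q^{k/K}\|\to0$ in probability.
\item If $\alpha<\alpha(t_0)$ at some contact time $t_0<1$ with $\partial_tI(\bar Q^{t_0},P^t)|_{t=t_0}<0$, then the probability of success tends to $0$.
\end{enumerate}
\end{thm}
\begin{pf}
1) For small $r$, Lemma~\ref{lemNoStall} applies to $\cK=\{(Q,t):\|Q-\bar Q^t\|\le r\}$ with the exponent $\min\{\alpha,3/4\}$. With probability tending to $1$, (\ref{eqMargin}) holds up to and including the exit from $\cK$. By Lemma~\ref{lemFluid}, there is no exit up to and including the first violation of (\ref{eqMargin}). So neither event occurs.

2) Choose $t_1>t_0$ so that Lemma~\ref{lemStall} applies with $Q^\circ=\bar Q^{t_0}$. By Lemma~\ref{lemFluid}, unless the scheme has already failed, $Q_{k_0}\to Q^\circ$ in probability. Then at $k=\lfloor t_1K\rfloor$ we have $I(Q_k,P_k)\to I(Q^\circ,P^{t_1})<\Gamma$.
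\end{pf}

Say that there is {\em no grazing} if the contact times $t_0<1$ with a negative derivative, as in part 2, are dense among all contact times. If contact occurs without grazing, the exact threshold is the maximum of $\alpha(t)$ over the contact times.

\section{Conclusion}\label{secConc}

We found the sharp order of convergence of the fixed-rate iteration of \cite{TZ} below, at and above capacity, and the exact range of speeds at which the corresponding adaptation scheme follows all channels. The same variance ratio $\kappa$ governs the contraction of the iteration and the threshold of the scheme. The channel may change by about $n^{-3/4}$ per block. If it changes by $O(1/n)$ per block, the original scheme can fail through the loss of letters, and mutation repairs this.

Some questions remain. Theorem~\ref{thmPath} does not decide what happens at the threshold itself, and its two bounds may differ when there is grazing. Theorem~\ref{thmMut} is proved only for polynomial $K$. All the tracking results assume a fresh codebook in each block and a start with $I(Q_0,P^0)\ge R+\Delta$. They concern the selection rule of \cite{TZ}, and are not converses for other uses of the feedback bit.

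\section*{Appendix}

\begin{pf}[Proof of Lemma~\ref{lemBit}]
Let $\pi_n=(n+1)^{|\cX||\cY|}$. By the method of types \cite{CK}, $\Pr\{D(\hat U\|Q\circ P)>\epsilon_n\}\le\pi_ne^{-n\epsilon_n}\le\nu$.

Fix the received block. An incorrect word has a given feasible joint type, of score $B$, with probability between $e^{-nB}/\pi_n$ and $e^{-nB}$. By the union bound, some incorrect score exceeds $R+\epsilon_n$ with probability at most $\nu$.

The most probable joint type has $B=O(\log n/n)$. The constant word made of the least probable letter in the support of $Q$ has $B>R$. Changing one letter within the support changes $B$ by $O(\log n/n)$. So some feasible type has $R-\epsilon_n\le B\le R-\epsilon_n/2$. The number of incorrect words of this type is binomial, with mean at least $e^{(\log^2n)/3}$. By Chebyshev's inequality it is less than $2$ with probability at most $\nu$. Thus $\Pr\{\cG^c\}\le\nu$.

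In a regular block no incorrect word can win by more than $2\epsilon_n<\Delta$. By (\ref{eqScore}), the score of the sent word lies in $[\bar\imath,\bar\imath+\epsilon_n]$. These two facts and Pinsker's inequality give all three assertions.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lemTilt}]
The cumulant generating function of $Z_j$ has uniformly bounded third derivatives near zero. Hence $\log\E e^{u^\top Z}=u^\top\Sigma u/2+O(\|u\|^3/\sqrt n)$ for $\|u\|\le2\log^3n$. Under the law tilted by $e^{u^\top Z}$, it follows that $e^{v^\top(Z-\Sigma u)}$ has a bounded mean for $\|v\|\le1$. So the event $\|Z-\Sigma u\|\le c_3$ has tilted probability at least $1/2$, for a suitable $c_3$. On this event the density of the tilted law is at most $2e^{u^\top\Sigma u/2+c_3\|u\|}$.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lemStall}]
In this proof $\kappa$ and $\sigma$ denote the values at $(Q^\circ,P^{t_0})$. We have $\kappa<1$ by (\ref{eqKappa}). Also $\kappa>0$, since otherwise $i(x,y)$ would not depend on $y$, which for a positive channel means $I=0$. We may assume $\alpha>1/2$. Choose $w^*>0$ and define $w_k$ by
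\[
\alpha-\frac12<\frac{(w^*)^2}2<\frac{\kappa}{2(1+\kappa)},\qquad
w_k=\sqrt{\frac n{\log n}}\;\frac{\Gamma-I(Q_k,P_k)}{\sigma}.
\]
For small $r$ we have $\partial_tI(Q,P^t)\le-c$ when $\|Q-Q^\circ\|\le2r$. So the change of the channel can only increase $w$. Moreover, $\|Q-Q^\circ\|\le r$ and $I(Q,P^t)\ge\Gamma-r$ imply $t-t_0=O(r)$. The variances at such points are within $O(r)$ of those at $(Q^\circ,P^{t_0})$.

Let $\tau$ be the first $k\ge k_0$ such that $w_k\ge w^*$, or $\|Q_k-Q^\circ\|>r$, or the previous block was irregular, or $k=\lfloor t_1K\rfloor$.

{\em Step 1: the cost of a step in the wrong direction.} Let $-2\le w<v\le w^*$, where $w$ is the current value. The variables $\xi$ and $S-\xi$ are uncorrelated, with variances $1-\kappa+O(r)$ and $\kappa+O(r)$. Let $z_v$ be the level $v$ in the current units of $z$. Apply the lower bound of Lemma~\ref{lemTilt} to $(\xi,S-\xi)$, with the center
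\[
(z-z_v-c_3-1,\;\;|z_v|^++3c_3+2).
\]
Within the distance $c_3$ of this point, $S\ge z+1$ and $\xi\le z-z_v-1$. A regular block is then selected, and $w'\ge v$. Dividing by the upper bound on $\Pr\{\cA\}$ from (\ref{eqSand})--(\ref{eqUp}), we get
\begin{gather*}
\Pr\{w'\ge v\mid\cA\}\ge n^{-\mathcal J(w,v)-O(r)-o(1)},\\
\mathcal J(w,v)=\frac{(v-w)^2}{2(1-\kappa)}+\frac{(|v|^+)^2}{2\kappa}-\frac{(|w|^+)^2}2 .
\end{gather*}
For $w\ge0$ we have $\mathcal J(w,v)=(v-\kappa w)^2/(2\kappa(1-\kappa))$. Hence $\mathcal J$ decreases in $w\le v$.

Take the levels $v_0<\dots<v_m$ to be
\[
-2,\;\;-2+\tfrac2N,\;\dots,\;0,\;\;\kappa^Nw^*,\;\;\kappa^{N-1}w^*,\;\dots,\;w^* .
\]
For large $N$,
\[
\sum_j\mathcal J(v_j,v_{j+1})=\frac2{N(1-\kappa)}+\frac{\kappa^{2N}(w^*)^2}{2\kappa(1-\kappa)}+\frac{1+\kappa}{2\kappa}(1-\kappa^{2N})(w^*)^2<\frac12 .
\]
Fix such an $N$, and then a small $r$. There are $p_j\in(0,1]$ and a constant $\eta>0$ such that $\Pr\{w'\ge v_{j+1}\mid\cA\}\ge p_j$ for $w\in[v_j,v_{j+1})$, and $\prod_jp_j\ge n^{-1/2+\eta}$.

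{\em Step 2: $Q$ hardly moves before $\tau$.} Define $\phi_0=0$ and $\phi_{j+1}=(\phi_j+1)/p_j$. Then $\phi_m\le m\,n^{1/2-\eta}$. Let $\phi(w)=\phi_j$ on $[v_j,v_{j+1})$. Put $\phi=0$ below $-2$, and $\phi=\phi_m$ from $w^*$ on or after an irregular block.

The value of $\phi$ can decrease only in a selected block with $w\ge-2$. Given such a block, its expected increase is at least $p_j\phi_{j+1}-\phi_j=1$. Hence the expected number of these blocks before $\tau$ is at most $\phi_m$. Each moves $Q$ by $O(\log n/\sqrt n)$, so their total effect tends to $0$ in probability.

A block with $w<-2$ fails to be selected with probability at most $n^{-2+O(r)+o(1)}$, by (\ref{eqUp}). So with probability tending to $1$ all such blocks are selected. Up to $O(K\mu)=o(1)$, their effect is then the martingale $\sum_k\mathbf 1\{k<\tau,\,w_k<-2\}(\hat Q_k-Q_k)$. Its second moment is at most $K/n\to0$. By Doob's inequality, $\max_{k\le\tau}\|Q_k-Q_{k_0}\|\to0$ in probability. In particular, with probability tending to $1$, $Q_\tau$ is in the $r$-ball, and either $\tau=\lfloor t_1K\rfloor$ or $w_\tau\ge w^*$.

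{\em Step 3: no update after $\tau$.} Let $w_\tau\ge w^*$. Until the next update, $\Gamma-I$ grows by at least $c/K$ per block. By (\ref{eqUp}), each of the first $1+K\log n/\sqrt n$ blocks has $F=1$ with probability at most $n^{-(w^*)^2/2+O(r)+o(1)}$. Each later block has $z\ge c\log n$, and $F=1$ with probability at most $\nu$. For small $r$ the sum is at most $n^{\alpha-1/2-(w^*)^2/2+O(r)+o(1)}\to0$.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lemFluid}]
{\em Existence.} Solve $\dot Q(x)=\lambda_NQ(x)(D_x-I)$ with $\lambda_N=N|\Gamma-I|^+$, starting from $Q_0$. By (\ref{eqTan}), $L_j$ does not increase on the $j$th interval. By (\ref{eqComp}), the solution stays in a compact set of positive distributions which does not depend on $N$. On this set $I\le\Gamma$ implies $\Var D_X\ge c$. Since $\frac d{dt}I=\lambda_N\Var D_X+\partial_tI$, we get $\lambda_N\le\max|\partial_tI|/c$, and so $I\ge\Gamma-O(1/N)$. Along a subsequence the solutions converge uniformly, and $\lambda_N$ converges weakly. The limits satisfy (\ref{eqODE}) and the other requirements.

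{\em Convergence.} Stop the process also when $\|Q_k-\bar Q^{k/K}\|$ exceeds a small $r>0$. For a small $\eta>0$ put $\tilde Q^t=(1-\eta)\bar Q^t+\eta Q_j^*$ on the $j$th interval. By concavity, $I(\tilde Q^t,P^t)\ge\Gamma+a\eta$. Let $Y_k=D(\tilde Q^{k/K}\|Q_k)$, so that $Y_0=O(\eta)$.

By Lemma~\ref{lemDrift}, replacing $Q_k$ by $Q_{k+1}$ increases $Y_k$ in expectation by at most $O(1/n)=o(1/K)$. Each jump of $\tilde Q^t$ adds $O(\eta)$. Between jumps, for $t\in[k/K,(k+1)/K]$ and $\bar D_x=D_x(\bar Q^t,P^t)$,
\begin{align*}
\frac d{dt}D(\tilde Q^t\|Q_{k+1})&=\lambda\sum_x\bar Q^t(x)(\bar D_x-\Gamma)\log\frac{\bar Q^t(x)}{Q_k(x)}+O(\eta)+o(1)\\
&=\lambda\sum_x(\bar Q^t(x)-Q_k(x))(\bar D_x-\Gamma)+O(Y_k+\eta)+o(1),
\end{align*}
where the constants do not depend on $\eta$. Where $\lambda>0$, the last sum equals $\Gamma-\sum_xQ_k(x)\bar D_x$. By (\ref{eqTan}) and (\ref{eqMargin}), this is at most $\Gamma-I(Q_k,P^t)\le o(1)$.

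Gronwall's inequality now bounds the expectation of $Y$ at the stopping time by $O(\eta)+o(1)$. If the distance exceeds $r$, then $Y\ge r^2/4$ for small $\eta$, by Pinsker's inequality. Let $n\to\infty$, and then $\eta\to0$.
\end{pf}

\begin{thebibliography}{99}
\bibitem{TZ} S. Tridenski and R. Zamir, ``Channel input adaptation via natural type selection,'' arXiv:1811.01354, 2018. Journal version: {\em IEEE Trans. Inf. Theory}, vol.~66, no.~4, pp.~2078--2090, 2020. Statement numbers refer to the arXiv version.
\bibitem{ZR} R. Zamir and K. Rose, ``Natural type selection in adaptive lossy compression,'' {\em IEEE Trans. Inf. Theory}, vol.~47, no.~1, 2001.
\bibitem{DK} G. Dueck and J. K\"orner, ``Reliability function of a discrete memoryless channel at rates above capacity,'' {\em IEEE Trans. Inf. Theory}, vol.~25, no.~1, 1979.
\bibitem{TSZ} S. Tridenski, A. Somekh-Baruch, and R. Zamir, ``Proof of convergence for correct-decoding exponent computation,'' arXiv:2001.05711, 2020.
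\bibitem{CT} I. Csisz\'ar and G. Tusn\'ady, ``Information geometry and alternating minimization procedures,'' {\em Statistics and Decisions}, Suppl.~1, 1984.
\bibitem{Ari} S. Arimoto, ``Computation of random coding exponent functions,'' {\em IEEE Trans. Inf. Theory}, vol.~22, no.~6, pp.~665--671, 1976.
\bibitem{JO} Y. Jitsumatsu and Y. Oohama, ``Algorithm families for computing information-theoretic forms of strong converse exponents in channel coding and lossy source coding,'' arXiv:2205.06027, 2022.
\bibitem{Nak} K. Nakagawa, Y. Takei, S. Hara, and K. Watabe, ``Analysis of the convergence speed of the Arimoto-Blahut algorithm by the second-order recurrence formula,'' {\em IEEE Trans. Inf. Theory}, vol.~67, no.~10, pp.~6810--6831, 2021.
\bibitem{Nak2} K. Nakagawa, Y. Takei, and S. Hara, ``On a proof of the convergence speed of a second-order recurrence formula in the Arimoto-Blahut algorithm,'' arXiv:2209.04961, 2022.
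\bibitem{Azi} W. Azizian, F. Iutzeler, J. Malick, and P. Mertikopoulos, ``The rate of convergence of Bregman proximal methods: Local geometry vs. regularity vs. sharpness,'' arXiv:2211.08043, 2022.
\bibitem{Hof} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' {\em J. Res. Nat. Bur. Standards}, vol.~49, pp.~263--265, 1952.
\bibitem{LT} Z.-Q. Luo and P. Tseng, ``Error bounds and convergence analysis of feasible descent methods: A general approach,'' {\em Ann. Oper. Res.}, vol.~46, 1993.
\bibitem{Ewe} W. J. Ewens, {\em Mathematical Population Genetics}, 2nd ed. Springer, 2004.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, {\em Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\bibitem{Mor} J. J. Moreau, ``Evolution problem associated with a moving convex set in a Hilbert space,'' {\em J. Differential Equations}, vol.~26, 1977.
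\end{thebibliography}

\end{document}
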